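\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cp}{\mathbf{CP}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ca}{\mathcal{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\SP}{Sp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d.\vspace{0.2in}}

\begin{document}

\title{HKT-Geometry of Deformations in the Large\\ of Hopf Manifolds and Their Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ We determine all hypercomplex deformations, of any size, of a product of $k$ quaternionic Hopf manifolds of dimension at least eight, and decide which of them carry a HKT-metric. All of them do if and only if $k\leq 2$. The deformations need not be flat, and each of their HKT-metrics has a global potential on the universal covering. We also show that the symmetry assumption in the holomorphic characterization of HKT-structures cannot be dropped, even if one only asks for the existence of some HKT-metric.

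\section{Introduction}

Connections with skew-symmetric torsion and holonomy in $\SP(n)$ came to geometry from supersymmetric sigma models \cite{HP}. A hyper-Hermitian metric with such a connection is called a HKT-metric. Grantcharov and Poon \cite{GP} proved that these metrics correspond to the $\partial_1$-closed (2,0)-forms $F_2+iF_3$ for which the bilinear form $-F_2(I_2X,Y)$ is symmetric and positive. They applied this characterization to deformations of the homogeneous hypercomplex structure on the Hopf manifold $S^1\times S^{4n-1}$, and asked whether every hypercomplex manifold has a HKT-metric.

The answer is negative for some nilmanifolds \cite{FG} and some simply connected manifolds \cite{Swann}. There is a cohomological criterion in dimension eight when the Obata holonomy is in $\mathrm{SL}(2,\bH)$ \cite{GLV}. Existence is not preserved by small deformations in general \cite{FG}.

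The deformations of $S^1\times S^{4n-1}$ on which a metric is constructed in \cite[Section 4.3]{GP} are those found in \cite{PP2}. They are quotients of $\bH^n\setminus\{0\}$ by a conformal linear contraction. The construction was extended to locally conformally hyper-K\"ahler manifolds in \cite{OPS}; see \cite{GV} for recent work on this class. Verbitsky observed that HKT-metrics persist under small deformations when $F_2+iF_3$ is the (2,0)-part of a closed form, and this applies to $S^1\times S^{4n-1}$ (see \cite{FG}). These results do not control a structure which is merely connected to the homogeneous one by a path.

In this paper we treat the whole connected component of the homogeneous structure on
\begin{equation}\label{product}
(S^1\times S^{4n_1-1})\times\cdots\times(S^1\times S^{4n_k-1}),\qquad n_1,\dots,n_k\geq 2.
\end{equation}
Our main result, Theorem \ref{main}, is that {\it every structure in this component admits a HKT-metric if and only if $k\leq 2$.} For all $k$ we classify the structures in the component and give an exact criterion for existence.

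In Section \ref{Models}, we introduce the manifolds of Hopf type. They are quotients by $\bZ^k$ of polynomial hypercomplex structures on $\prod(\bH^{n_a}\setminus\{0\})$. The flat diagonal ones are modeled on the LVMB manifolds of complex geometry \cite{Bosio}.

In Section \ref{Potential}, we describe all HKT-metrics on a manifold of Hopf type by potentials. Such metrics exist exactly when a finite system of linear inequalities has a solution. This parallels the relation between transverse K\"ahler forms and polytopal fans \cite{CZ} \cite{Ishida}.

In Section \ref{Deformation}, we prove that being of Hopf type is both an open and a closed condition. Openness is a hypercomplex counterpart of Haefliger's theorem on complex Hopf manifolds \cite{Haefliger}.

Section \ref{Examples} contains examples. One is a deformation of $S^1\times S^{4n-1}$ which is not flat. Another has a $\partial_1$-exact (2,0)-form with $-F_2(I_2X,X)>0$, but no HKT-metric. Thus the hypercomplex analogue of the question of Streets and Tian on taming symplectic forms \cite{ST} has a negative answer.

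\section{Hypercomplex Manifolds of Hopf Type}\label{Models}

\subsection{Preliminaries}

Let $(M,\ci)$ be a hypercomplex manifold with complex structures $I_1,I_2,I_3=I_1I_2$ and Obata connection $\nabla$. The complex structures in $\ci$ are also denoted by $I_\zeta$, $\zeta\in\cp^1$. A map which is holomorphic for all of them is {\it hypercomplex}. We put $(I\beta)(X)=-\beta(IX)$ and $d_1\mu=I_1d\mu$. To a real 1-form $\beta$ we attach the hyper-Hermitian quadratic form
\[
g_\beta(X,X)=\frac12\sum_{A\in\{1,I_1,I_2,I_3\}}(\nabla_{AX}\beta)(AX).
\]
Since $\nabla$ is torsion-free,
\begin{equation}\label{dI}
d(I\beta)(X,IX)=(\nabla_X\beta)(X)+(\nabla_{IX}\beta)(IX).
\end{equation}
So the first K\"ahler form of $g_{d\mu}$ is $F_1=\frac12(dd_1\mu-I_2dd_1\mu)$. When $g_{d\mu}$ is positive definite, it is the HKT-metric with potential $\mu$ \cite{GP} \cite{BS}.

\begin{lemma}\label{twozero}
If $F_2+iF_3=2\partial_1(I_2\beta)^{1,0}$, then $-F_2(I_2X,X)=g_\beta(X,X)$.
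\end{lemma}
\bproof With $\alpha=I_2\beta$ we have $2F_2(X,Y)=d\alpha(X,Y)-d\alpha(I_1X,I_1Y)$. Put $Y=I_2X$ and use (\ref{dI}). \eproof

The standard structure on $\bH^n$ is left multiplication by $i,j,k$. In coordinates $q_1,\dots,q_n$, put $u_i=\log|q_i|$ and $\xi_i=dq_i(X)q_i^{-1}$. Then $du_i(X)=\mathrm{Re}\,\xi_i$ and $\Delta u_i=2|q_i|^{-2}$. Hence for $\beta=\sum\beta_i(u)du_i$,
\begin{equation}\label{flat}
g_\beta(X,X)=\sum_i\beta_i|\xi_i|^2+\frac12\sum_{i,j}\frac{\partial\beta_i}{\partial u_j}\langle\xi_i,\xi_j\rangle .
\end{equation}

Let $p:Z_M=M\times\cp^1\to\cp^1$ be the twistor space. We write $\co(\nu)$ for $p^*\co(\nu)$. The following three results will be used.
\begin{itemize}
\item[(A)] The cohomology of Salamon's complex of $M$, with differential $d_+$, is naturally isomorphic to $H^*(Z_M,\co)$ \cite{MCS}. On functions $d_+=d$, and on 1-forms $d_+\beta$ is $d\beta$ minus its $\SP(1)$-invariant part. A hyper-Hermitian metric is HKT if and only if $d_+F_1=0$ \cite{Verbitsky} \cite{BS}.
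\item[(B)] Removing an analytic subset of codimension at least $c$ from a complex manifold does not change the cohomology of a holomorphic vector bundle in degrees at most $c-2$ \cite{Scheja}.
\item[(C)] Let $Z\to\cp^1$ be a holomorphic submersion with an anti-holomorphic involution covering the antipodal map. Suppose that a real section has normal bundle $\co(1)^{2n}$. Then the real sections near it form a hypercomplex manifold $X$, and evaluation at $\zeta$ is a local biholomorphism from $(X,I_\zeta)$ to the fiber \cite{Kodaira} \cite{PP1}.
\end{itemize}

The space of hypercomplex structures on a compact manifold is given the $C^\infty$-topology. A {\it deformation} of a structure is any structure in its path component, up to isomorphism. The {\it homogeneous structure} on (\ref{product}) is the product of the quotients of the spaces $\bH^{n_a}\setminus\{0\}$ by real dilations \cite{Joyce}.

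\subsection{Models}

Fix $n_1,\dots,n_k\geq2$, and put $n=\sum n_a$, $\Gamma=\bZ^k$ and $\Gamma^*=\Hom(\Gamma,\bR)$. A finite-dimensional representation of $\Gamma$ is a direct sum of {\it weight spaces} $V_\chi$, $\chi\in\Gamma^*$, where all eigenvalues of $\gamma$ on $V_\chi$ have modulus $e^{\chi(\gamma)}$. If the representation is $\bH$-linear, the weight spaces are $\bH$-subspaces. A common eigenvector with respect to $I_1$ spans an invariant $\bH$-line. By induction, each $V_\chi$ has an $\bH$-basis in which $\Gamma$ is triangular with complex diagonal entries.

Let $V=V_1\oplus\cdots\oplus V_k$ with $V_a=\bH^{n_a}$, and put
\[
N_a=\bigoplus_{b\neq a}V_b,\qquad U=V\setminus\bigcup_aN_a=\prod_a(V_a\setminus\{0\}).
\]
The manifold $U$ is simply connected.

\begin{definition}
A model is a pair $(\rho,\ci)$ with the following properties.
\begin{enumerate}
\item $\rho$ is an $\bH$-linear representation of $\Gamma$ on $V$ preserving each $V_a$. The set of weights of $V_a$ is denoted by $\Lambda_a$.
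\item The determinants $\det(\chi_1,\dots,\chi_k)$, $\chi_a\in\Lambda_a$, are all positive or all negative.
\item $\ci$ is a $\Gamma$-invariant hypercomplex structure on $V$ which is standard at the origin.
\end{enumerate}
The model is diagonal if $\ci$ is standard everywhere and $\rho$ is diagonal with complex entries. A hypercomplex manifold is of Hopf type if it is isomorphic to $(U,\ci)/\Gamma$ for some model.
\end{definition}

\begin{lemma}\label{signs}
In a model, $\Gamma$ acts freely and properly on $U$. There is $\gamma_0\in\Gamma$ on which all weights are negative. For each $a$ there is $\gamma_a\in\Gamma$ on which the weights in $\Lambda_a$ are positive and the other weights are negative.
\end{lemma}
\bproof By multilinearity, the matrices with rows $\psi_a\in\conv\Lambda_a$ form a compact set of invertible matrices. So for any signs $\epsilon_a$ the convex hull of $\bigcup\epsilon_a\Lambda_a$ misses the origin. Separating it from the origin gives $\gamma_0$ and $\gamma_a$.

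On $V_\chi$, the norm of $e^{-\chi(\gamma)}\rho(\gamma)$ grows at most polynomially in $\gamma$. Suppose that $x$ and $\gamma x$ lie in a fixed compact subset of $U$. Then for each $a$ some $\psi_a\in\conv\Lambda_a$ satisfies $|\psi_a(\gamma)|\leq C\log(2+|\gamma|)$. Hence $|\gamma|\leq C'\log(2+|\gamma|)$, and the action is proper. It is free because $\Gamma$ has no torsion. \eproof

In particular the sets $\Lambda_a$ are disjoint, and $N_a=\{x:\gamma_a^jx\to0\mbox{ as }j\to\infty\}$. Given any $\gamma_0$ as in the lemma, put $w(\chi)=-\chi(\gamma_0)>0$. We grade the polynomials on $V$ by giving the coordinates on $V_\chi$ the {\it $w$-degree} $w(\chi)$.

\begin{lemma}\label{polynomial}
A smooth equivariant map $f$ from $V$ to a finite-dimensional representation $V'$ is a polynomial. Its $V'_\chi$-component is a combination of products of coordinates whose weights add up to $\chi$.
\end{lemma}
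\bproof Differentiate $f(x)=\gamma_0^{-j}f(\gamma_0^jx)$ a large number of times and let $j\to\infty$. This shows that the high derivatives vanish. The homogeneous parts of $f$ are equivariant linear maps $S^rV\to V'$, and so they preserve weights. \eproof

A weight is {\it primitive} if it is not a sum of two or more weights, repetitions being allowed. By induction on $w$, every weight is a sum of primitive ones.

\begin{corollary}\label{structure}
A model has the following properties.
\begin{enumerate}
\item Each $N_a$ is a hypercomplex submanifold.
\item If $\chi$ is primitive, an $\bH$-linear function $q:V\to V_\chi\to\bH$ is hypercomplex and $dq$ is parallel.
\item Let $P$ be an invariant $\bH$-subspace such that no weight of $V$ is a sum of two or more weights of $P$. Then $P$ is totally geodesic and $\ci$ induces the standard structure on it.
\item The parallel transport along any path in $V$ preserves the filtration by the subspaces $\bigoplus_{w(\chi)\geq c}V_\chi$ and is the identity on its quotients.
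\item The map $(x,v)\mapsto(x,\exp_xv)$ is a diffeomorphism of $V\times V$. It and its inverse are polynomial and preserve $w$-degrees.
\end{enumerate}
\end{corollary}
\bproof Apply Lemma \ref{polynomial} to $I_\zeta$ and to the Christoffel symbol $C$ of $\nabla$. The $V_\chi$-components of $I_\zeta(x)v-I_\zeta(0)v$ and $C(x)(u,v)$ are combinations of products of at least two coordinates of $x,u,v$, with weights adding up to $\chi$. This gives {\it 2}, {\it 3} and {\it 4}. It gives {\it 1} because, by evaluation on $\gamma_a$, no weight in $\Lambda_a$ is a sum of weights of $N_a$.

In the geodesic equation, $\ddot x_\chi$ is a polynomial in the components of $x$ and $\dot x$ of lower $w$-degree. Integrating successively, we find that $(\exp_xv)_\chi$ is $x_\chi+v_\chi$ plus a polynomial in components of lower $w$-degree. Such a map has a polynomial inverse. Both maps are equivariant, and {\it 5} follows. \eproof

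Consider a diagonal model, with coordinates $q_i$ of weight $\chi_i$. Define $\tau:U\to\bR^k$ by the equations
\begin{equation}\label{tau}
\sum_{q_i\ {\rm on}\ V_a}s_i=1\quad(1\leq a\leq k),\qquad s_i=|q_i|^2e^{-2\chi_i(\tau)}.
\end{equation}
The Jacobian of $\tau\mapsto(-\frac12\log\sum_{V_a}s_i)_a$ has its $a$-th row in $\conv\Lambda_a$, so its inverse is uniformly bounded. By Hadamard's theorem this map is a diffeomorphism of $\bR^k$. Thus $\tau$ is well defined and smooth, and
\begin{equation}\label{taubound}
\tau(\gamma x)=\tau(x)+\gamma,\qquad |\partial\tau/\partial u_j|\leq Cs_j.
\end{equation}
As $\tau$ is proper, $U/\Gamma$ is compact.

\begin{lemma}\label{degenerate}
A manifold $M$ of Hopf type is compact and is a deformation of the homogeneous structure. There is a diagonal model with the same weights, whose quotient structure is a limit of structures isomorphic to $M$. The isomorphisms induce the identity on $\Gamma$.
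\end{lemma}
\bproof We use the Ehresmann--Thurston argument. Suppose that the quotient of a model $(\rho,\ci)$ is compact. Choose $\kappa\in C_c^\infty(U)$ whose translates add up to 1. For another model $(\rho',\ci')$ put
\[
f(x)=\sum_\gamma\kappa(\rho(\gamma)^{-1}x)\,\rho'(\gamma)\rho(\gamma)^{-1}x .
\]
This map intertwines $\rho$ and $\rho'$, and tends to the identity as $\rho'\to\rho$. For $\rho'$ near $\rho$ it induces a local diffeomorphism $U/\rho(\Gamma)\to U/\rho'(\Gamma)$. This is a covering, so $f$ is a diffeomorphism of $U$. Hence nearby models define nearby structures on one compact manifold.

Now take any model. Conjugating by real diagonal matrices in a triangular basis, we make $\rho$ tend to its diagonal part. Replacing $\ci(x)$ by $\ci(\epsilon x)$, we also make $\ci$ tend to the standard structure on compact sets. Neither operation changes $M$. This proves compactness and the last two assertions.

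The same operations, in the opposite order, join the model by a path to a diagonal one. Move the diagonal entries to their moduli, and contract each $\Lambda_a$ linearly to one of its points. Finally move the resulting basis of $\Gamma^*$ to a basis dual to generators of $\Gamma$. This path of models ends at the homogeneous structure. \eproof

\subsection{The Twistor Space of a Model}

Let $\lambda_1,\dots,\lambda_{2n}:\Gamma\to\bC^*$ be the characters of $\Gamma$ on the $(1,0)$-covectors of $I_\zeta$ at the origin, with multiplicity. The $(1,0)$- and $(0,1)$-covectors form isomorphic representations. So this list is independent of $\zeta$ and closed under conjugation. By an {\it eigenfunction} with character $\lambda$ we mean a function killed by some power of each $\gamma^*-\lambda(\gamma)$. By Lemma \ref{polynomial}, a smooth eigenfunction on $V$ is a polynomial, homogeneous of $w$-degree $w(\lambda)=-\log|\lambda(\gamma_0)|$.

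\begin{lemma}\label{coordinates}
Over a small disc $B\subset\cp^1$ there are holomorphic eigenfunctions $z_1,\dots,z_{2n}$ on $Z_V$, with characters $\lambda_i$, whose fiber differentials are independent along $\{0\}\times B$. Any such functions identify $p^{-1}(B)$ with $\bC^{2n}\times B$. In these coordinates $N_a\times B$ is the common zero set of the $z_i$ with $\log|\lambda_i|\in\Lambda_a$.
\end{lemma}
\bproof Near $(0,\zeta_0)$ choose holomorphic functions $f_i$ whose fiber differentials at this point form a basis of generalized eigenvectors. Expand $f_i$ formally in $x\in V$, and let $z_i$ be its component in the finite-dimensional space of eigenfunctions with character $\lambda_i$. The Cauchy--Riemann equations have polynomial coefficients in $x$ and are $\Gamma$-invariant. Therefore $z_i$ is holomorphic. It has the same fiber differential as $f_i$ at $(0,\zeta_0)$.

The map $x\mapsto z(x,\zeta)$ preserves $w$-degrees and has invertible linear part. So it is triangular and is a diffeomorphism. If $\log|\lambda_i|\in\Lambda_a$, then $z_i$ vanishes on $N_a$ by Lemmas \ref{signs} and \ref{polynomial}. The common zero set of these $z_i$ in a fiber is a connected manifold of the same dimension as $N_a$, and so it equals $N_a$. \eproof

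Let $m=\max w(\lambda_i)$. Let $\ca\to\cp^1$ be the holomorphic vector bundle whose fiber consists of the $I_\zeta$-holomorphic polynomials of $w$-degree at most $m$. The monomials $z^\alpha$ of $w$-degree at most $m$ form a local frame. Evaluation embeds $Z_V$ as a closed submanifold of $\ca^*$. Hence $Z_V$ is the union of two Stein open sets. Each $N_a$ has complex codimension $2n_a\geq4$, so (B) gives
\begin{equation}\label{vanishing}
\begin{gathered}
H^q(Z_U,\co(\nu))=H^q(Z_V,\co(\nu))\quad(q\leq2),\\
H^2(Z_U,\co)=0,\qquad H^1((U,I_1),\co)=0.
\end{gathered}
\end{equation}

\section{Potential Theory}\label{Potential}

In this section $M=U/\Gamma$ is the quotient of a model.

\subsection{Global Potentials}

We say that a function $\mu$ on $U$ has {\it period} $\ell\in\Gamma^*$ if $\mu(\gamma x)=\mu(x)+\ell(\gamma)$ for all $\gamma$.

\begin{proposition}\label{global}
Every HKT-metric on $M$ lifts to $g_{d\mu}$, where $\mu$ is a smooth function on $U$ with a period. This function is unique up to a constant.
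\end{proposition}
\bproof We begin as in the local argument of Banos and Swann \cite{BS}. By (A) and (\ref{vanishing}), $F_1=d_+\beta$ on $U$ for a real 1-form $\beta$. Then $d\beta$ has type (1,1) for $I_1$, and by (\ref{vanishing}) it equals $dd_1\mu$. So the metric is $g_{d\mu}$.

We claim that a function $c$ on $U$ with $g_{dc}=0$ extends smoothly to $V$. Indeed $d_+d_1c=0$. By (A) and (\ref{vanishing}), $d_1c$ differs by an exact form from a form which is smooth on $V$. So $dd_1c$ extends to a closed (1,1)-form on $(V,I_1)\cong\bC^{2n}$, and this form equals $dd_1c'$ with $c'$ smooth on $V$. Then $c-c'$ is the real part of a holomorphic function on $U$, which extends by Hartogs' theorem.

The claim applies to $c=\mu\circ\gamma_0-\mu$. The series $\sum_{j\geq0}(c\circ\gamma_0^j-c(0))$ converges smoothly on compact subsets of $V$. Adding it to $\mu$ does not change the metric, and makes $\mu\circ\gamma_0-\mu$ constant. Now for any $\gamma$, the function $\mu\circ\gamma-\mu$ extends to $V$ and is invariant under the contraction $\gamma_0$. Hence it is constant.

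The difference of two such potentials extends to $V$. Evaluation at the origin shows that its period is zero, so it is constant too. \eproof

\subsection{Existence of HKT-Metrics}

Define the open convex cone
\begin{equation}\label{cone}
\mathcal C=\bigcap_{\chi_1\in\Lambda_1,\dots,\chi_k\in\Lambda_k}\{c_1\chi_1+\cdots+c_k\chi_k:\ c_1,\dots,c_k>0\}\subset\Gamma^*.
\end{equation}

\begin{theorem}\label{criterion}
The periods of the potentials of HKT-metrics on $M$ are exactly the elements of $\mathcal C$. In particular, $M$ admits a HKT-metric if and only if $\mathcal C\neq\emptyset$.
\end{theorem}
\bproof Suppose that $\mu$ has period $\ell$ and $g_{d\mu}>0$. Take a tuple $(\chi_1,\dots,\chi_k)$ as in (\ref{cone}). If some $\chi'\in\Lambda_a$ is a sum of two or more of its members, then $\chi_a$ occurs in the sum by Lemma \ref{signs}. Replacing $\chi_a$ by $\chi'$ increases $\sum w(\chi_b)$ and does not enlarge the cone of the tuple. After finitely many replacements no such $\chi'$ exists. It suffices to treat this case.

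Choose an invariant $\bH$-line in each $V_{\chi_a}$ and let $P$ be their sum. By Corollary \ref{structure}, $P\cap U$ is totally geodesic and is the standard $(\bH\setminus\{0\})^k$. Its quotient by $\Gamma$ is compact. Write $\ell=\sum c_a\chi_a$. The function $\mu-\sum c_a\log|q_a|$ on $P\cap U$ is invariant. At its maximum, (\ref{flat}) gives $0<g_{d\mu}\leq\sum c_a|\xi_a|^2$ on $P$. Hence all $c_a$ are positive, and $\ell\in\mathcal C$.

Conversely let $\ell\in\mathcal C$. On a compact manifold, positivity of $g_\beta$ for a fixed $\beta$ is an open condition on the hypercomplex structure. (For closed $\beta$ this is a case of Verbitsky's observation.) By Lemma \ref{degenerate} we may assume that the model is diagonal.

Let $\sigma$ be a set of indices which selects one coordinate on each $V_a$. The sets $U_\sigma=\{q_i\neq0\mbox{ for all }i\in\sigma\}$ cover $U$. Write $\ell=\sum_{i\in\sigma}c_i\chi_i$, and $\chi_j=\sum_{i\in\sigma}b_{ji}\chi_i$ for $j\notin\sigma$. The function
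\[
\mu_\sigma=\sum_{i\in\sigma}c_iu_i+\epsilon\log\Big(1+\sum_{j\notin\sigma}|q_j|^2\prod_{i\in\sigma}|q_i|^{-2b_{ji}}\Big)
\]
is smooth on $U_\sigma$, has period $\ell$, and is convex in $u$. Choose $\epsilon>0$ with $4\epsilon|b_{ji}|\leq c_i$ for all $i,j$. Then $\partial\mu_\sigma/\partial u_i\geq c_i/2$ for $i\in\sigma$. For $j\notin\sigma$, the function $|q_j|^{-2}\partial\mu_\sigma/\partial u_j$ is continuous and positive on $U_\sigma$. By (\ref{flat}) and continuity, $g_{d\mu_\sigma}>0$ on $U_\sigma$.

Moreover $e^{\mu_\sigma/\epsilon}$ is a sum of monomials in which every $|q_i|$, $i\in\sigma$, has a positive exponent. So $\mu_\sigma$ tends to $-\infty$ at the points of $U\setminus U_\sigma$. Let $\mu$ be a regularized maximum of the $\mu_\sigma$ \cite[I.5.18]{Demailly}. Recall that this is a smooth convex non-decreasing function of its arguments. It commutes with the addition of a common constant, and ignores the arguments far below the largest one. Therefore $\mu$ is smooth on $U$ and has period $\ell$. At each point $g_{d\mu}$ dominates a convex combination of the $g_{d\mu_\sigma}$, so it is positive. \eproof

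\subsection{Positive (2,0)-Forms without Symmetry}

The obstruction disappears when the 1-form is not required to be closed.

\begin{proposition}\label{tamed}
Every manifold of Hopf type has a $\partial_1$-exact {\rm(2,0)}-form $F_2+iF_3$ with $-F_2(I_2X,X)>0$ for all $X\neq0$.
\end{proposition}
\bproof By Lemma \ref{twozero} we need a 1-form $\beta$ on $M$ with $g_\beta>0$. As before we may assume that the model is diagonal. For large $R$ put
\[
\phi(s)=\frac{\log(1+Rs)}{\log(1+R)},\qquad\eta=(\log(1+R))^{-1/2}.
\]
On $[0,1]$ we have $s\leq\phi\leq\sqrt\phi$ by concavity. Also $0\leq s\phi'\leq\eta\sqrt\phi$, because $(y/(1+y))^2\leq\log(1+y)$ for $y\geq0$.

With $s_i$ as in (\ref{tau}), the form $\beta=\sum\phi(s_i)du_i$ is smooth on $U$ and invariant. By (\ref{taubound}), $\partial s_i/\partial u_j=2s_i(\delta_{ij}+O(s_j))$. So (\ref{flat}) gives, with a constant $C$ independent of $R$,
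\[
g_\beta\geq\sum_i\phi(s_i)|\xi_i|^2-C\sum_{i,j}s_i\phi'(s_i)s_j|\xi_i||\xi_j|\geq(1-nC\eta)\sum_i\phi(s_i)|\xi_i|^2 .
\]
The last sum is at least $\sum e^{-2\chi_i(\tau)}|dq_i|^2$. Choose $R$ so that $nC\eta<1$. \eproof

\section{Deformation Theory}\label{Deformation}

\subsection{Small Deformations}

Let $(M,\ci_0)$ be the quotient of a model, and let $\ci_t$ be hypercomplex structures on $M$ which tend to $\ci_0$ as $t\to0$. All statements below are for small $t$. The lift of $\ci_t$ is defined only on $U$. We extend it by first deforming the polynomials on the twistor space.

Choose $\nu$ so that $\ca(\nu)$ is generated by its sections and $H^1(\cp^1,\ca(\nu))=0$. Put $W=H^0(\cp^1,\ca(\nu))$, and let $s_0:W\to H^0(Z_U,\co(\nu))$ be the inclusion. On $W$, write $\gamma^*=e^{\gamma\cdot B_0}$, where $B_0$ is a $k$-tuple of commuting endomorphisms. We use a single logarithm for each character.

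\begin{lemma}\label{persist}
There are commuting $k$-tuples $B_t\to B_0$ in $\End W$, and linear maps $s_t$ from $W$ to the holomorphic sections of $\co(\nu)$ on the twistor space of $(U,\ci_t)$, such that $\gamma^*s_t=s_te^{\gamma\cdot B_t}$. Moreover $s_t\to s_0$ in $C^1$ on compact sets.
\end{lemma}
\bproof We first compute at $t=0$. There is an invariant splitting $p_*\co_{Z_V}=\ca\oplus\mathcal R$, where $\mathcal R$ consists of the functions with no terms of $w$-degree at most $m$. Let $R^q$ be the \v Cech cohomology of $\mathcal R(\nu)$ for a finite covering by small discs. By Lemma \ref{coordinates} and (\ref{vanishing}),
\[
H^0(Z_U,\co(\nu))=W\oplus R^0,\qquad H^1(Z_U,\co(\nu))=R^1 .
\]
For some $m'>m$, each local section $f$ of $\mathcal R$ satisfies $f\circ\gamma_0^j=O(e^{-jm'})$ on compact sets. The eigenvalues of $\gamma_0^*$ on $W$ have modulus at least $e^{-m}$. So the geometric series inverts $1-\gamma_0$ on the cochains of $\Hom(W,\mathcal R(\nu))$, and hence on $\Hom(W,R^q)$. As $\gamma_0$ acts trivially on group cohomology, $H^*(\Gamma,\Hom(W,R^q))=0$. Let $\mathcal W$ be the flat bundle on $Z_M$ defined by $W$. The Cartan--Leray spectral sequence now shows that the edge map
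\begin{equation}\label{edge}
H^q(\Gamma,\End W)\longrightarrow H^q(Z_M,\mathcal W^*(\nu))
\end{equation}
is surjective for $q=1$ and injective for $q=2$.

To make this map explicit, choose a smooth $\tau:U\to\bR^k$ with $\tau(\gamma x)=\tau(x)+\gamma$. Put $K^q=\wedge^q(\bR^k)^*\otimes\End W$, and regard $k$-tuples as elements of $K^1$. For $\psi\in K^q$ let $\theta_t(\psi)$ be the $(0,q)$-part of $\tau^*\psi$ on the twistor space of $(M,\ci_t)$. Multiplication by $e^{-\tau\cdot B_0}$ trivializes $\mathcal W^*$ smoothly. It turns $s_0$ into a section $\sigma_0$ of $W^*\otimes\co(\nu)$ on $Z_M$, and the Dolbeault operator into
\[
\delta\varphi=\overline\partial\varphi+(-1)^{\deg\varphi}\varphi\wedge\theta_0(B_0).
\]
The complex $(K^\bullet,[B_0,\cdot\,])$ computes $H^*(\Gamma,\End W)$. Indeed it is the constant part of the twisted de Rham complex of $\bR^k/\Gamma$, and the other Fourier modes are acyclic by our choice of logarithms. The map (\ref{edge}) is induced by $\psi\mapsto\sigma_0\theta_0(\psi)$.

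We now follow Kuranishi's method. For a section $\sigma$ of $W^*\otimes\co(\nu)$ and $B\in K^1$, define
\begin{eqnarray*}
\Phi_t(\sigma,B)&=&(\overline\partial_t\sigma+\sigma\theta_t(B),\ B\wedge B),\\
\Psi_{t,\sigma,B}(\varphi,\psi)&=&(\overline\partial_t\varphi-\varphi\wedge\theta_t(B)+\sigma\theta_t(\psi),\ [B,\psi]).
\end{eqnarray*}
Direct substitution gives $\Psi_{t,\sigma,B}\Phi_t(\sigma,B)=0$. We work in Sobolev spaces of high order, and identify the $(0,q)$-forms for different $t$ by projection. Let $L$ be the derivative of $\Phi_0$ at its zero $(\sigma_0,B_0)$, and let $\Psi=\Psi_{0,\sigma_0,B_0}$. Then
\[
L(\dot\sigma,\dot B)=(\delta\dot\sigma+\sigma_0\theta_0(\dot B),\ [B_0,\dot B]),\qquad\Psi L=0 .
\]
Suppose that $\Psi(\varphi,\psi)=0$. By the injectivity of (\ref{edge}) for $q=2$, we may subtract an element of the image of $L$ so that $\psi=0$. By its surjectivity for $q=1$, the remainder is in the image of $L$. So this image is $\ker\Psi$.

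By the implicit function theorem, there are $(\sigma_t,B_t)\to(\sigma_0,B_0)$ with $\Phi_t(\sigma_t,B_t)$ orthogonal to $\ker\Psi$. The operator $\Psi$ has closed range, since $\delta$ has closed range and the $K^q$ are finite-dimensional. Hence $\Psi$ is bounded below on $(\ker\Psi)^\perp$, and so is $\Psi_{t,\sigma_t,B_t}$. It follows that $\Phi_t(\sigma_t,B_t)=0$. Put $s_t=\sigma_te^{\tau\cdot B_t}$. \eproof

\begin{proposition}\label{open}
For small $t$, the manifold $(M,\ci_t)$ is of Hopf type.
\end{proposition}
\bproof Let $r$ be the rank of $\ca$. Let $S$ be the finite set of characters $\lambda^\alpha$ with $w(\lambda^\alpha)\leq m$. These are the characters of $W$.

{\it Step 1: a dimension bound.} Let $E_j$ be finite-dimensional invariant spaces of functions on $U$, holomorphic for the complex structure $I_{\zeta_j}$ of $\ci_{t_j}$. Suppose that $t_j\to0$ and that the characters of $E_j$ tend to $S$. We claim that $\dim E_j\leq r$ for large $j$.

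Otherwise, pass to a subsequence with $\zeta_j\to\zeta$ and to invariant subspaces of dimension $r+1$. Let $G\subset U$ be compact, with the translates of its interior covering $U$. Let $G'$ be the union of its translates by $\{0,\dots,r\}^k$. Apply the Cayley--Hamilton theorem to the generators of $\Gamma$. It shows that on $E_j$ the norm of $L^2(G')$ controls the $L^2$-norm on any compact set, uniformly in $j$. By elliptic estimates, a subsequence of orthonormal bases converges. The limit spans an invariant space of $I_\zeta$-holomorphic functions, of dimension $r+1$ and with characters in $S$. By Hartogs' theorem and Lemma \ref{polynomial}, it lies in $\ca_\zeta$. This is a contradiction.

{\it Step 2: a completion of the twistor space.} Split $W=\bigoplus_{\lambda\in S}W_{t,\lambda}$, where $W_{t,\lambda}$ collects the characters of $e^{\gamma\cdot B_t}$ near $\lambda$. The projections converge as $t\to0$. Cover $\cp^1$ by finitely many small discs, and trivialize $\co(\nu)$ near their closures. Since $W$ generates $\ca(\nu)$, we may take the coordinates of Lemma \ref{coordinates} there in the form $z_i=s_0(\omega_i)$ with $\omega_i\in W_{0,\lambda_i}$. Let $z_i^t$ be the image under $s_t$ of the projection of $\omega_i$ to $W_{t,\lambda_i}$. Then $z^t\to z$ in $C^1$ on compact sets.

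On the fiber over $\zeta$, consider the products of elements of the spaces $s_t(W_{t,\lambda_i})$ for which the numbers $w(\lambda_i)$ add up to at most $m$. The empty product is included. Their span $E_t(\zeta)$ is invariant and has characters near $S$. It contains the $r$ monomials $(z^t)^\alpha$ with $w(\lambda^\alpha)\leq m$, which are independent for small $t$. Apply Step 1 to $E_t(\zeta)+\overline{E_t(-1/\overline\zeta)}$. For small $t$ and all $\zeta$, these monomials are a basis of this sum.

It follows that the $z_i^t\circ\gamma$ are polynomials in $z^t$. So are the coordinates of an overlapping chart and the conjugates of the coordinates of an antipodal chart. These polynomials have no constant term, because $\lambda_i$ is not the trivial character. Locally in $\zeta$, their coefficients are found by evaluation at finitely many points of $U$. So the coefficients are holomorphic in $\zeta$ and converge as $t\to0$. All the compatibility identities hold, since they hold on the image of $z^t$, which has interior points in every fiber.

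We can therefore glue the sets $\bC^{2n}\times B$ to a complex manifold $Z'\to\cp^1$. It has a real structure, an action of $\Gamma$, and a real zero section fixed by $\Gamma$. The functions $z^t$ define a real equivariant holomorphic map $\iota$ from the twistor space of $(U,\ci_t)$ to $Z'$. This map is a local biholomorphism near $G\times\cp^1$, and hence everywhere.

{\it Step 3: the new model.} The normal bundle of the zero section is a small deformation of $\co(1)^{2n}$, so it is $\co(1)^{2n}$. By (C) we obtain a germ of a hypercomplex manifold $(X,o)$ with an action of $\Gamma$. In normal coordinates for the Obata connection, this action is a linear representation $\rho'$ on $V'=T_oX$. Its weights are near those of $\rho$. Grouping them according to the sets $\Lambda_a$, we get $V'=\bigoplus V'_a$ with the same dimensions and with the determinant condition. Pulling back by powers of the contraction $\rho'(\gamma_0)$ extends the structure from a small ball to all of $V'$. The extension is $\Gamma$-invariant because $\Gamma$ is Abelian. We have obtained a model, with subsets $N'_a$ and $U'$.

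For $x\in U$ the real sections $\iota(\gamma_0^jx,\cdot)$ tend to the zero section, locally uniformly in $x$. So for large $j$ they are points of $X$, and
\[
D(x)=\rho'(\gamma_0)^{-j}\exp_o^{-1}\iota(\gamma_0^jx,\cdot)
\]
is independent of $j$. It defines an equivariant hypercomplex local diffeomorphism $D:U\to V'$.

We check that $D$ misses $N'_a$. Fix $\zeta$, and let $\log|\lambda_i|\in\Lambda_a$. Evaluation of $s_t$ gives an equivariant map $f:U\to W_{t,\lambda_i}^*$, which is a polynomial in $z^t$. This polynomial defines an equivariant germ on $(X,o)$. Extending it by means of $\gamma_0$, we get $f=f'\circ D$ with $f'$ smooth and equivariant on $V'$. Now $\gamma_a$ contracts $N'_a$ and expands $W_{t,\lambda_i}^*$. So $f'$ vanishes on $N'_a$. Thus all the $z_i^t$ with $\log|\lambda_i|\in\Lambda_a$ vanish on $D^{-1}(N'_a)$. By Lemma \ref{coordinates}, they have no common zero on $G$ for small $t$. The invariant set $D^{-1}(N'_a)$ is therefore empty.

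Since $M$ is compact, $D$ induces a covering $M\to U'/\Gamma$. Since $U'$ is simply connected, $D:U\to U'$ is an isomorphism. \eproof

\subsection{Limits}

\begin{proposition}\label{closed}
Let $\ci_j\to\ci$ be hypercomplex structures on a compact manifold $M$. If every $(M,\ci_j)$ is of Hopf type, then so is $(M,\ci)$.
\end{proposition}
\bproof Identify $\pi_1(M)$ with $\Gamma$, and fix a point $y_0$ in the universal covering $\widetilde M$. Let $D_j:\widetilde M\to U$ be an equivariant isomorphism onto the $j$-th model, whose representation is $\rho_j$. We pass to subsequences freely.

{\it Step 1: bounds on the weights.} By part {\it 4} of Corollary \ref{structure}, the Obata holonomy along a loop in the class $\gamma$ has the same eigenvalues as $\rho_j(\gamma)^{-1}$. These holonomies converge. So we may assume that the weights $\chi_{j,1},\dots,\chi_{j,n}$ converge to $\chi_1,\dots,\chi_n$. We may also assume that the set of indices of primitive weights is independent of $j$.

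Let $i$ be such an index. By triangularity, there is a non-zero $\bH$-linear function $q$ on the weight space of $\chi_{j,i}$ with $|q\circ\gamma|=e^{\chi_{j,i}(\gamma)}|q|$. Extend it by zero on the other weight spaces and put $f_{j,i}=q\circ D_j$. This function is hypercomplex and has parallel differential. Normalize the differential to have length one at $y_0$, for a fixed metric. Since $n_a\geq2$, the zero set of $f_{j,i}$ is non-empty. It is invariant, so it meets a fixed compact set. Hence $f_{j,i}$ converges to a hypercomplex submersion $f_i:\widetilde M\to\bH$ with parallel differential, and $|f_i\circ\gamma|=e^{\chi_i(\gamma)}|f_i|$.

Suppose that $\sum c_i\chi_i=0$, where the sum is over some of these indices and all $c_i>0$. Then $h=\sum c_i\log|f_i|$ descends to $M$ and has a finite maximum. There $g_{dh}\leq0$. But $g_{dh}=\sum c_i|df_i|^2/|f_i|^2$ by (\ref{flat}), a contradiction. So there is $\gamma_0\in\Gamma$ with $\chi_i(\gamma_0)<-1$ for all these indices. Every weight is a sum of primitive ones. Therefore, with this $\gamma_0$ and a constant $m$,
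\begin{equation}\label{uniform}
1\leq w(\chi_{j,i})\leq m\quad\mbox{ for all }i\mbox{ and all large }j.
\end{equation}

{\it Step 2: convergence of the models.} Transport the $j$-th model from $V$ to $T=T_{y_0}\widetilde M$ by the diffeomorphism $\exp_{D_j(y_0)}\circ\,dD_j:T\to V$. Consider the complex structures, the maps $\rho_j(\gamma)$, the map $(x,v)\mapsto(x,\exp_xv)$ and its inverse. By Lemma \ref{polynomial}, Corollary \ref{structure} and (\ref{uniform}), they become polynomials of degree bounded independently of $j$. Such polynomials converge everywhere as soon as they converge on an open set.

Near $y_0$ the map $D_j:\widetilde M\to T$ is now the inverse of the exponential map of $\ci_j$. So it converges there to a local diffeomorphism. Hence the complex structures on $T$, the exponential maps and their inverses converge near the origin, and thus everywhere. The identity
\[
D_j(\exp_yv)=\exp_{D_j(y)}(dD_jv)
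\]
propagates the smooth convergence of $D_j$ from a point $y$ to a ball of uniform radius. So $D_j$ converges on $\widetilde M$ to a hypercomplex map $D$. It is a local diffeomorphism, because $dD$ is parallel. The maps $\rho_j(\gamma)=D_j\gamma D_j^{-1}$ converge near the origin, and thus everywhere.

Let $o_j\in T$ be the point corresponding to $0\in V$. Let $Q_j(s)=\sum_lb_{j,l}s^l$ be the characteristic polynomial of $\gamma_0^*$ on the polynomials on $V$ of $w$-degree at most $m$ without constant term. Its degree is bounded and its roots have modulus at most $e^{-1}$. The linear coordinates of $T$ have $w$-degree at most $m$ on $V$. Therefore
\[
Q_j(1)\,o_j=\sum_lb_{j,l}D_j(\gamma_0^ly_0).
\]
So the $o_j$ are bounded, and we may assume that they converge.

Now pass to normal coordinates at $o_j$. All the convergence statements remain true, and the actions become linear. The new coordinates differ from those of $V$ by $\exp_0$ and a linear map. The map $\exp_0$ is equivariant, so it preserves the stable set $N_a$ of $\gamma_a$. After a linear change tending to the identity, the $\bH$-module structure at the origin is independent of $j$. To summarize, $\rho_j\to\rho$ are $\bH$-linear representations on $T=\bigoplus_aV_{j,a}$, their invariant hypercomplex structures converge, and $D_j\to D$. The map $D_j$ is a diffeomorphism onto $U_j=\prod(V_{j,a}\setminus\{0\})$. By the inverse function theorem,
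\begin{equation}\label{hurwitz}
\mbox{a limit of points }x_j\in T\setminus U_j\mbox{ is not in }D(\widetilde M).
\end{equation}

{\it Step 3: the determinant condition.} Select one index for each $a$, and relabel the selected weights as $\chi_{j,a}\to\chi_a$. Choose an invariant $\bH$-line of weight $\chi_{j,a}$ in each $V_{j,a}$. Let $P_j$ be the sum of these lines, and let $q_{j,a}:P_j\to\bH$ be its coordinates, normalized to have norm one. We may assume that $P_j\to P$ and $q_{j,a}\to q_a\neq0$. Then $|q_a\circ\gamma|=e^{\chi_a(\gamma)}|q_a|$.

Put $Y_j=D_j^{-1}(P_j)\cong(\bH\setminus\{0\})^k$ and $Y=D^{-1}(P)$. These preimages are transverse and invariant, and $M$ is compact. So for large $j$ the manifold $Y_j/\Gamma$ is a small normal graph over $Y/\Gamma$. This gives diffeomorphisms $h_j:Y\to Y_j$ which tend to the inclusion. By (\ref{hurwitz}) the functions $q_a\circ D$ have no zeros on $Y$. The map
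\[
\Theta=(q_a/|q_a|)_a\circ D:\ Y\longrightarrow(S^3)^k
\]
is the locally uniform limit of the homotopy equivalences $(q_{j,a}/|q_{j,a}|)_a\circ D_j\circ h_j$. It is thus non-zero on $H_{3k}(Y)$, and so it is surjective.

It follows that there is no non-trivial relation $\sum q_ac_a=0$ with $c_a\in\bH$. Indeed, at some point all the terms with $c_a\neq0$ would be real and positive. Hence the $q_a$ are coordinates on $P$. If there were a non-trivial real relation $\sum c_a\chi_a=0$, then $\sum c_a\log|q_a\circ D|$ would be a function without critical points on the compact manifold $Y/\Gamma$. So $\det(\chi_1,\dots,\chi_k)\neq0$. These determinants have a common sign, because this is true for each $j$.

Let $V_{j,a}\to V_a$. The weights of different $V_a$ are distinct by what we have just proved, so $T=\bigoplus V_a$. Thus the limit is a model. By (\ref{hurwitz}), $D$ takes values in $\prod(V_a\setminus\{0\})$. As in Proposition \ref{open}, it is a covering and therefore an isomorphism onto this set. \eproof

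\subsection{HKT-Structures on Deformations}

Propositions \ref{open} and \ref{closed} show that the structures of Hopf type form a union of connected components. With Lemma \ref{degenerate} and Theorem \ref{criterion}, we obtain the following.

\begin{theorem}\label{classification}
A hypercomplex manifold is a deformation of the homogeneous structure on {\rm(\ref{product})} if and only if it is of Hopf type. It then admits a HKT-metric if and only if the cone {\rm(\ref{cone})} is non-empty.
\end{theorem}

\begin{theorem}\label{main}
Let $n_1,\dots,n_k\geq2$. If $k\leq2$, every hypercomplex structure in the connected component of the homogeneous structure on $\prod_{a=1}^k(S^1\times S^{4n_a-1})$ admits a HKT-metric. If $k\geq3$, some deformation of the homogeneous structure admits none.
\end{theorem}
\bproof When $k=1$ all weights have the same sign, and $\mathcal C$ is a half-line. When $k=2$ the weights lie in an open half-plane by Lemma \ref{signs}. Order them by angle. The determinant condition says that all weights in one of the sets $\Lambda_1,\Lambda_2$ strictly precede all weights in the other. Any $\ell$ whose direction lies strictly between the two sets is in $\mathcal C$.

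Let $k=3$, and let $e_1,e_2,e_3$ be the standard basis of $\Gamma^*$, with indices modulo 3. For $s\geq0$ take the diagonal model with real positive entries and
\begin{equation}\label{cyclic}
\Lambda_a=\{e_a,\ e_a+se_{a+1}\}.
\end{equation}
The determinants are $1$ and $1+s^3$. Suppose that $\ell=\sum\ell_ae_a\in\mathcal C$. The tuple $(e_1,e_2,e_3)$ gives $\ell_a>0$. Replacing $e_a$ by $e_a+se_{a+1}$ in it gives $\ell_{a+1}>s\ell_a$. These three inequalities force $s<1$. So there is no HKT-metric when $s\geq1$. For $k>3$, add the sets $\Lambda_a=\{e_a\}$, $a>3$. \eproof

\section{Examples}\label{Examples}

\subsection{A Non-Flat Deformation of $S^1\times S^{4n-1}$}

We twist the standard structure by an Abelian instanton, in the manner of \cite{Joyce}. On $\bH^2$ with coordinates $(q,v)$, write $q=z_1+z_2j$ and put $\alpha=\mathrm{Re}(z_1^2d\overline z_2)$. Let $I_1,I_2,I_3$ act by left multiplication in the quaternionic coframe
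\[
\vartheta_1=dq,\qquad\vartheta_2=dv+\alpha .
\]
The forms $dq\wedge c\,d\overline q$ with $c$ imaginary are exactly the real primitive (1,1)-forms on $\bH$. So $d\alpha=dq\wedge c\,d\overline q$, where $c$ is a non-zero real linear function of $z_1$. The equations $d\vartheta_1=0$ and $d\vartheta_2=\vartheta_1\wedge c\,d\overline q$ exhibit a torsion-free connection preserving $I_1,I_2,I_3$. Hence the structure is hypercomplex. Its Obata curvature is, up to sign, $dc\wedge d\overline q$. This is non-zero, as one sees by evaluation on a vector outside $\ker dc$ and a non-zero vector in $\ker dc$.

The contraction $(q,v)\mapsto(q/2,v/8)$ multiplies $\vartheta_1$ and $\vartheta_2$ by real constants. So we have a model with $k=1$. After adding flat coordinates, we obtain for every $n\geq2$ a deformation of the homogeneous structure on $S^1\times S^{4n-1}$ which is not locally isomorphic to $\bH^n$. It has a HKT-metric by Theorem \ref{main}.

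\subsection{A Family on $(S^1\times S^7)^3$}

Let $\gamma=(m_1,m_2,m_3)\in\bZ^3$ act on $(\bH^2\setminus\{0\})^3$ by
\[
(x_a,y_a)\longmapsto(e^{m_a}x_a,\ e^{m_a+sm_{a+1}}y_a),\qquad a\in\bZ/3,\quad s\geq0.
\]
This is the model (\ref{cyclic}). The cyclic arrangement is the one which produces the classical non-polytopal fans of octahedral type. The quotient is homogeneous at $s=0$. For $\ell=e_1+e_2+e_3$, the coefficients occurring in (\ref{cone}) are $1$, $1-s$, $1-s+s^2$ and $1/(1+s)$. Therefore the quotient has a HKT-metric exactly when $s<1$. On the other hand, Proposition \ref{tamed} applies for every $s$. Taking $s=1$ and $(n_1,n_2,n_3)=(2,2,n-4)$ in (\ref{cyclic}), we get the following.

\begin{corollary}
For every $n\geq6$ there is a compact hypercomplex manifold of dimension $4n$ with no HKT-metric, which has a $\partial_1$-exact {\rm(2,0)}-form $F_2+iF_3$ such that $-F_2(I_2X,X)>0$ for all $X\neq0$.
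\end{corollary}

\noindent{\bf Remark:} The assumption $n_a\geq2$ enters through (\ref{vanishing}) and Proposition \ref{closed}. It costs nothing when $k=1$, since every hyper-Hermitian four-manifold is HKT \cite{GP}. Products with a factor $S^1\times S^3$ are not classified here. We also do not know whether a hypercomplex structure on $S^1\times S^{4n-1}$ which is not a deformation of the homogeneous one must admit a HKT-metric.

\end{document}
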